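\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\BR}{\mathit{BR}}

\begin{document}

\title{The Money Supply in Scrip Systems:\\ A Simple Proof, and the Role of Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The designer of a scrip system has to decide how much money to issue. The main
theorem of Kash, Friedman, and Halpern on this question says that, if agents are
sufficiently patient, adding money lowers both their equilibrium thresholds and
the fraction of them with no money, until the system crashes. A short,
self-contained proof of this theorem is given. One linear recurrence determines
all best replies, and the greatest equilibrium is the first point at which the
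demand for money reaches the supply. The welfare inequality is shown to be strict
and to hold within each type of agent. It is also shown that the last step of the
published proof is invalid when there are several types. Patience, which that
step does not use, is essential to its conclusion.
\end{abstract}

\section{Introduction}\label{sec:intro}

An artificial currency, or \emph{scrip}, lets a community make its members work
for the services they consume. How well it does so depends on how much scrip
there is. The Capitol Hill babysitting co-op \cite{sweeney} experienced both ways
of failing. When coupons were scarce, couples would not spend them, and when
coupons were plentiful, couples would not work for them.

Kash, Friedman, and Halpern \cite{kfh12}, henceforth KFH, explain this in a model
where each agent works only while his wealth is below a threshold. Their main
theorem \cite[Theorem~4]{kfh12} describes what happens when money is added to a
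system at its greatest equilibrium. Best-reply dynamics lead down to the new
greatest equilibrium and, unless all work has stopped, the fraction of agents
with no money does not rise. It follows that there is a critical amount of money
above which the system crashes.

The published proof draws on three results of a companion paper \cite{kfh15}: a
description of best replies by hitting times of a random walk, a monotonicity
lemma, and an existence theorem based on Tarski's fixed-point theorem. We replace
these by one recurrence with nonnegative coefficients. The recurrence solves each
agent's decision problem, and makes monotonicity apparent. It also gives a demand
curve for money in one real variable, from which the greatest equilibrium and the
crash point can be read off. The only outside result in the proof is Bellman's
optimality criterion.

The recurrence also closes a gap. The published proof derives the welfare
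inequality from monotonicity alone, and we give a game with two types in which
that inference leads to a false conclusion. The inequality is nevertheless true
under the theorem's hypothesis that the discount factors are close enough to~1,
where, as in KFH, ``close enough'' depends on the game. Our proof gives an
explicit sufficient condition.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:summary} reviews
the published argument. The new proof occupies Sections~\ref{sec:replies}
and~\ref{sec:welfare}. Section~\ref{sec:impatient} shows what fails and what
survives without patience, and Section~\ref{sec:discussion} discusses related
work.

\section{The Model}\label{sec:model}

The model is that of KFH. A game $G_m=(T,\vec f,h,m,n)$ has $hn$ agents, who hold
$m>0$ dollars on average. A fraction $f_t>0$ of them have type $t$, where $t$
ranges over the finite set $T$. The population consists of $n$ copies of a base
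economy with $h$ agents, so the model requires $hf_t$ and $hm$ to be integers.

In each round one agent requests service. A given agent of type $t$ is the
requester with probability $\rho_t/(hn)$, where $\rho_t>0$ and
$\sum_t f_t\rho_t=1$. He is able to serve another agent's request with
probability $\beta_t>0$. The provider is drawn from the able volunteers with
weights $\chi_t>0$, and is paid one dollar. A requester with no money is not
served. Providing service costs $\alpha_t>0$, receiving it is worth
$\gamma_t>\alpha_t$, and each round is discounted by
$\theta_t=1-(1-\delta_t)/n$, where $0<\delta_t<1$. Put
$\omega_t=\beta_t\chi_t/\rho_t$. The \emph{threshold strategy} $s_k$ is to
volunteer exactly when holding fewer than $k$ dollars. A vector
$\vec k\in\mathbb N^T$ assigns a threshold to each type, and vectors are compared
componentwise.

Wealth is described by truncated geometric distributions. For $R,\lambda\ge0$,
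let
\[
Z_k(R)=\sum_{j=0}^kR^j,\qquad
\mu_k(R)=\frac1{Z_k(R)}\sum_{j=0}^kjR^j,\qquad
M(\lambda,\vec k)=\sum_tf_t\,\mu_{k_t}(\lambda\omega_t).
\]
The mean $\mu_k(R)$ is non-decreasing in $k$, since raising $k$ adds weight above
the old support. For $R<1$ it tends to $R/(1-R)$ as $k\to\infty$. For $k\ge1$ it
increases strictly and continuously from $0$ to $k$ as $R$ goes from $0$ to
$\infty$, since $R\mu_k'(R)$ is the variance. So if $m<\sum_tf_tk_t$, the
equation $M(\lambda,\vec k)=m$ has a unique solution $\lambda_{m,\vec k}>0$.
Otherwise everyone reaches his threshold and trade stops; we then put
$\lambda_{m,\vec k}=\infty$. In both cases, for finite $\lambda$,
\begin{equation}\label{eq:lambda}
\lambda_{m,\vec k}\le\lambda\quad\Longleftrightarrow\quad M(\lambda,\vec k)\ge m .
\end{equation}
When $\lambda=\lambda_{m,\vec k}$ is finite, the steady-state fraction of agents
who have type $t$ and $j\le k_t$ dollars, and the fraction who have no money, are
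\begin{equation}\label{eq:d}
d^*(t,j)=\frac{f_t(\lambda\omega_t)^j}{Z_{k_t}(\lambda\omega_t)}
\qquad\text{and}\qquad
\zeta_{m,\vec k}=\sum_t\frac{f_t}{Z_{k_t}(\lambda\omega_t)} .
\end{equation}
KFH use $\zeta$ to measure the loss of social welfare.

In the steady state, an agent of type $t$ faces a Markov decision process (MDP)
whose state is his wealth $x\in\mathbb N$ and whose discount factor is
$\theta_t$. If $x>0$, then with probability $p_d$ he spends a dollar and gains
$\gamma_t$. If he volunteers, then with probability $p_u$ he earns a dollar and
loses $\alpha_t$. With the remaining probability nothing happens.
Here\footnote{Appendix A of \cite{kfh12} prints $n$ for the factor $hn$ in $p_u$.
We correct this, since the denominator counts the volunteers among all $hn$
agents.}
\[
p_d=\frac{\rho_t}{hn},\qquad
p_u=\frac{\beta_t\chi_t\sum_{t'}\rho_{t'}\bigl(f_{t'}-d^*(t',0)\bigr)}
{hn\sum_{t'}\beta_{t'}\chi_{t'}\bigl(f_{t'}-d^*(t',k_{t'})\bigr)} .
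\]
Summing $d^*(t',j+1)=\lambda\omega_{t'}d^*(t',j)$ over $j<k_{t'}$ shows that each
term of the upper sum is $\lambda$ times the corresponding term of the lower sum.
Thus
\begin{equation}\label{eq:ratio}
p_u=\lambda\omega_t\,p_d .
\end{equation}
We assume throughout that $n>n^*$, where $n^*$ is large enough that
$p_u+p_d\le1$. One value of $n^*$ works for all $m$, $\vec k$, and $\delta_t$
(see Appendix~\ref{sec:appendix}).

The \emph{best reply} $\BR_m(\vec k)$ gives each type its largest optimal
threshold in this MDP. If $\lambda_{m,\vec k}=\infty$, money buys nothing, and
$\BR_m(\vec k)=\vec0$. As in the proof of \cite[Theorem~4]{kfh12}, an
\emph{equilibrium} of $G_m$ is a fixed point of $\BR_m$, and \emph{best-reply
dynamics} means iterating $\BR_m$. The vector $\vec0$ is always an equilibrium;
any other is \emph{nontrivial}. KFH describe $d^*$ by relative entropy and
$\BR_m$ by hitting times. Appendix~\ref{sec:appendix} checks that their
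descriptions agree with ours.

\section{Summary of Previous Results}\label{sec:summary}

KFH state their theorem under \emph{standard conditions}: $n>n^*$ and
$\delta_t>\delta^*$ for all $t$. The constants come from three theorems of the
companion paper, restated as Theorems 1--3 of \cite{kfh12}. These say that $d^*$
approximates the distribution of wealth in the finite game, that optimal
thresholds for the MDP are approximate best replies there, and that there is a
nontrivial greatest equilibrium. The first two justify the definitions above. They
are separate from the theorem proved here, and we neither use nor reprove them.
The constants depend on the game and are only asserted to exist, and larger ones
serve equally well. We accordingly take the standard conditions to mean that $n$
and the $\delta_t$ are sufficiently large, given the other parameters of $G_m$.

Let $m'>m$, and let $\vec k$ and $\vec k'$ be the greatest equilibria of $G_m$
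and $G_{m'}$. The published proof obtains $\vec k'\le\vec k$ and
$\lambda_{m',\vec k'}\ge\lambda_{m,\vec k}$ from the companion paper's
monotonicity lemma. It then concludes from (\ref{eq:d}) that
$\zeta_{m',\vec k'}\le\zeta_{m,\vec k}$. But the two inequalities pull in
opposite directions. A larger $\lambda$ increases the terms of
$Z_{k_t}(\lambda\omega_t)$, while a smaller $k_t$ deletes some of them.
Proposition~\ref{pro:example} shows that the second effect can win, even when
$\vec k$ and $\vec k'$ are nontrivial approximate Nash equilibria of a large
game. So $\delta^*$ has to be chosen with the welfare inequality in mind.

\section{Best Replies}\label{sec:replies}

By (\ref{eq:ratio}), the other agents matter to an agent only through the number
$\lambda$. Fix a type $t$, whose subscript we drop when convenient, and a finite
$\lambda\ge0$. Put $R=\lambda\omega$ and $c=(1-\theta)/(\theta p_d)$, and define
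\begin{equation}\label{eq:y}
y_{-1}=y_0=1,\qquad y_{j+1}-y_j=R\,(y_j-y_{j-1})+c\,y_j\quad(j\ge0).
\end{equation}
By induction, each increment $y_{j+1}-y_j$ with $j\ge0$ is a polynomial in $R$
with nonnegative coefficients, and is at least $c$. Hence
\[
b_t(\lambda)=\max\{j\ge0:\ y_j\le\gamma/\alpha\}
\]
is finite and \emph{non-increasing in $\lambda$}. Write
$\vec b(\lambda)=(b_t(\lambda))_{t\in T}$ and $\vec b(\infty)=\vec0$.

The first lemma says that $b_t(\lambda)$ is the best reply. The idea is that the
values of an agent's dollars, listed from his last dollar to his first, obey the
recurrence (\ref{eq:y}).

\begin{lemma}\label{lem:reply}
$\BR_m(\vec k)=\vec b(\lambda_{m,\vec k})$.
\end{lemma}

\begin{proof}
We use Bellman's criterion \cite[Section~6.2]{puterman}. In a discounted MDP with
countably many states, finitely many actions, and bounded rewards, the optimal
value is the unique bounded solution of the optimality equation, and a stationary
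policy is optimal iff it chooses a maximizing action in every state.

We may assume that $\lambda=\lambda_{m,\vec k}$ is finite. Let $b=b_t(\lambda)$.
Since $\alpha y_b\le\gamma<\alpha y_{b+1}$, there is $\sigma\in[0,1)$ such that
the sequence $v_j=\alpha\bigl((1-\sigma)y_j+\sigma y_{j+1}\bigr)$ has
$v_b=\gamma$. This sequence is non-decreasing, obeys the recurrence in
(\ref{eq:y}), and has $v_{-1}=\alpha$ and $v_0<(1+c)\alpha$. Put
\[
w_x=v_{b-x}\quad(0\le x\le b),\qquad w_x=w_{x-1}/(1+c)\quad(x>b).
\]
Then $w_0=\gamma$, and $w_x\ge\alpha$ iff $x\le b$. Writing $a^+=\max\{a,0\}$, we
have for $x\ge1$
\begin{equation}\label{eq:w}
c\,w_x=w_{x-1}-w_x+R\bigl[(w_{x+1}-\alpha)^+-(w_x-\alpha)^+\bigr].
\end{equation}
Indeed, for $x>b$ the bracket vanishes. For $x\le b$ it equals
$v_{b-x-1}-v_{b-x}$, and (\ref{eq:w}) is the recurrence for $v$.

Define a bounded function $u$ on $\mathbb N$ by
\begin{equation}\label{eq:u}
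(1-\theta)\,u(x)=p_d\,(\gamma-w_x)+p_u\,(w_{x+1}-\alpha)^+ .
\end{equation}
Taking differences and using (\ref{eq:ratio}) and (\ref{eq:w}) gives
$w_x=\theta\bigl(u(x)-u(x-1)\bigr)$ for $x\ge1$. With this substitution,
(\ref{eq:u}) is the optimality equation of the MDP; the spending term vanishes at
$x=0$ because $w_0=\gamma$. Volunteering is a maximizing action iff
$w_{x+1}\ge\alpha$, that is, iff $x<b$. So $s_b$ is optimal, and no larger
threshold is.
\end{proof}

In an equilibrium with parameter $\lambda$, the fraction of type-$t$ agents who
have no money is
\[
z_t(\lambda)=1/Z_{b_t(\lambda)}(\lambda\omega_t).
\]
An agent who always volunteered would be without money a fraction $(1-R)^+$ of
the time. The next lemma says that a patient agent does almost as well. Let
\[
\eta_t=\sqrt{c_t\gamma_t/(\gamma_t-\alpha_t)} .
\]
Since $c_t=h(1-\delta_t)/(\rho_t\theta_t)$ and $\theta_t\ge\delta_t$, we have
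$\eta_t\to0$ as $\delta_t\to1$, uniformly in $n$.

\begin{lemma}\label{lem:patient}
For finite $\lambda\ge0$,
\[
(1-\lambda\omega_t)^+\le z_t(\lambda)<(1-\lambda\omega_t)^++\eta_t .
\]
Moreover, if $\lambda\omega_t<1$, then $b_t(\lambda)+1>1/\eta_t$.
\end{lemma}

\begin{proof}
Let $b=b_t(\lambda)$ and $Z=Z_b(R)$. For $0\le j\le b$ we have
$y_j\le\gamma/\alpha$, so (\ref{eq:y}) gives
$y_{j+1}-y_j\le(c\gamma/\alpha)Z_j(R)$ by induction. Summing,
\[
\gamma/\alpha-1<y_{b+1}-1\le(c\gamma/\alpha)(b+1)Z ,
\]
so $(b+1)Z>1/\eta^2$. If $R\ge1$, then $Z\ge b+1$, so $1/Z<\eta$. If $R<1$, then
$Z\le b+1$, so $b+1>1/\eta$ and
$0\le1/Z-(1-R)=R^{b+1}/Z\le1/(b+1)<\eta$.
\end{proof}

\section{Social Welfare and Crashes}\label{sec:welfare}

Define the \emph{demand for money} by $D(\lambda)=M(\lambda,\vec b(\lambda))$.
This is the average wealth of agents who reply optimally to $\lambda$, and it
does not depend on $m$. Let
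\[
A_m=\{\lambda\in[0,\infty):D(\lambda)\ge m\},\qquad\lambda(m)=\inf A_m ,
\]
with $\inf\emptyset=\infty$. The greatest equilibrium lies where demand first
reaches supply.

\begin{lemma}\label{lem:first}
The vector $\vec k=\vec b(\lambda(m))$ is the greatest equilibrium of $G_m$, and
$\lambda_{m,\vec k}=\lambda(m)$. It is nontrivial iff $A_m\ne\emptyset$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reply}, a nontrivial equilibrium has the form $\vec b(\lambda)$
with $D(\lambda)=m$, so it is a value of $\vec b$ on $A_m$. This settles the case
$A_m=\emptyset$. Otherwise the values of $\vec b$ on $A_m$ form a finite chain.
Let $\vec k$ be the greatest of them, and let $\lambda^*=\lambda_{m,\vec k}$.
Each $\lambda\in A_m$ has $M(\lambda,\vec k)\ge D(\lambda)\ge m$, so
$\lambda^*\le\lambda$ by (\ref{eq:lambda}). Therefore
$\vec b(\lambda^*)\ge\vec k$, and so $D(\lambda^*)\ge M(\lambda^*,\vec k)=m$.
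Thus $\lambda^*=\min A_m$, and $\vec b(\lambda^*)=\vec k$ by the choice of
$\vec k$. So $\vec k$ is an equilibrium, and it is nontrivial because $\lambda^*$
is finite.
\end{proof}

We can now prove the theorem of KFH.

\begin{theorem}\label{thm:main}
Fix $\vec f$, $h$, $m$, and all parameters of the types except the $\delta_t$.
There exists $\delta^*<1$ such that the following hold for all $n>n^*$ and all
games $G_{m'}=(T,\vec f,h,m',n)$ with $m'>m$, where $\vec k$ denotes the greatest
equilibrium of $G_m$.
\begin{itemize}
\item[(a)] For any discount factors, best-reply dynamics in $G_{m'}$ lead from
$\vec k$ to the greatest equilibrium $\vec k'$ of $G_{m'}$ in finitely many
steps, and $\vec k'\le\vec k$.
\item[(b)] If $\delta_t>\delta^*$ for all $t$, then $\vec k$ is nontrivial. If
$\vec k'$ is also nontrivial, then $\zeta_{m',\vec k'}<\zeta_{m,\vec k}$. In
fact, the fraction of agents with no money falls within every type.
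\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $A_{m'}\subseteq A_m$, we have $\lambda(m')\ge\lambda(m)$, and so
$\vec k'\le\vec k$ by Lemma~\ref{lem:first}. By (\ref{eq:lambda}) and
Lemma~\ref{lem:reply}, best replies are non-decreasing in the thresholds and
non-increasing in the amount of money. Hence
\[
\vec k'=\BR_{m'}(\vec k')\le\BR_{m'}(\vec k)\le\BR_m(\vec k)=\vec k .
\]
By induction, the iterates of $\BR_{m'}$ from $\vec k$ are non-increasing and
bounded below by $\vec k'$. Being integer vectors, they stop at an equilibrium,
which can only be $\vec k'$.

(b) On $[0,1/\max_t\omega_t)$, the function
$M_\infty(\lambda)=\sum_tf_t\lambda\omega_t/(1-\lambda\omega_t)$ increases
strictly and continuously from $0$ to $\infty$. Choose $\lambda_0<\lambda_1$ in
this interval with
\[
m<M_\infty(\lambda_0)<M_\infty(\lambda_1)=m+1/h ,
\]
and then an integer $K$ with $M(\lambda_0,(K,\dots,K))\ge m$. These choices
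involve neither $m'$, $n$, nor the $\delta_t$. Take $\delta^*$ so that
$\delta_t>\delta^*$ implies
\begin{equation}\label{eq:patience}
\eta_t\le\min\{1/K,\ (\lambda_1-\lambda_0)\,\omega_t\}.
\end{equation}
By Lemma~\ref{lem:patient}, $b_t(\lambda_0)\ge K$ for all $t$. So
$\lambda_0\in A_m$, which shows that $\vec k$ is nontrivial and
$\lambda(m)\le\lambda_0$. Since $hm$ and $hm'$ are integers, $m'\ge m+1/h$. So
$D(\lambda)\le M_\infty(\lambda)<m'$ for $\lambda<\lambda_1$, which shows that
$\lambda(m')\ge\lambda_1$. If $\vec k'$ is nontrivial, then $\lambda(m')$ is
finite, and Lemma~\ref{lem:patient} gives
\[
z_t(\lambda(m'))<1-\lambda_1\omega_t+\eta_t\le1-\lambda_0\omega_t\le z_t(\lambda(m)).
\]
Multiplying by $f_t$ and summing over $t$ completes the proof.
\end{proof}

Each type works as often as it is served in the steady state, so the utility
created per round is $\sum_tf_t\rho_t(1-z_t)(\gamma_t-\alpha_t)$. Because (b)
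holds type by type, this quantity also rises.

The crash result \cite[Corollary~1]{kfh12} is now immediate, and comes with a
formula.

\begin{corollary}\label{cor:crash}
For any discount factors, $m^*=\sup_{\lambda\ge0}D(\lambda)$ is finite. The game
$G_m$ has a nontrivial equilibrium if $m<m^*$, and has none if $m>m^*$.
\end{corollary}

\begin{proof}
We have $D(\lambda)\le\sum_tf_tb_t(0)$. The set $A_m$ is nonempty if $m<m^*$ and
empty if $m>m^*$, so Lemma~\ref{lem:first} applies.
\end{proof}

\section{Dealing with Impatient Agents}\label{sec:impatient}

This section is not needed for the proof. It explains why some condition like
(\ref{eq:patience}) must appear. Suppose that new money leads one type to cut its
threshold from 2 to 1, while another type absorbs the money with little change in
$\lambda$. The first type then runs out of money much more often, and the second
only slightly less often.

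\begin{proposition}\label{pro:example}
Consider two types with $h=2$, $f_t=\beta_t=1/2$, $\rho_t=1$, and $\chi_t=2$. For
all $n>n^*$ and all $\delta_1,\delta_2\in(0,1)$, there are ratios
$\gamma_t/\alpha_t>1$ such that the greatest equilibria $\vec k$ of $G_5$ and
$\vec k'$ of $G_{11/2}$ are nontrivial and
\[
\zeta_{5,\vec k}<1/4<\zeta_{11/2,\vec k'} .
\]
\end{proposition}

\begin{proof}
Here $\omega_t=1$, so $R=\lambda$. By (\ref{eq:y}), $y_1=1+c$,
$y_2=(1+c)^2+Rc$, and $y_3\ge(1+c)^3>(1+c)^2+c$. Let $\gamma_1/\alpha_1$ be the
value of $y_2$ for type 1 at $R=10/11$. Then $b_1(\lambda)=2$ for
$\lambda\le10/11$, and $b_1(\lambda)=1$ for larger finite $\lambda$. Let
$\gamma_2/\alpha_2$ be the value of $y_{100}$ for type 2 at $R=1$. Then
$b_2(\lambda)\ge100$ for $\lambda\le1$.

For $\lambda<1$ we have $\mu_2(\lambda)<1$, so
$2D(\lambda)<1+\lambda/(1-\lambda)=1/(1-\lambda)$. On the other hand,
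\[
2D(10/11)\ge\mu_2(10/11)+\mu_{100}(10/11)
=\frac{310}{331}+10-\frac{101}{1.1^{101}-1}>10 ,
\]
and $2D(1)\ge\mu_{100}(1)=50$. By Lemma~\ref{lem:first}, both equilibria are
nontrivial, and
\[
9/10<\lambda(5)\le10/11<\lambda(11/2)\le1 .
\]
Thus $k_1=2$, $k_2\ge100$, and $k_1'=1$. It follows that
\[
2\zeta_{5,\vec k}\le\frac1{Z_2(0.9)}+\frac1{Z_{100}(0.9)}<0.37+0.11<\frac12
=\frac1{Z_1(1)}<2\zeta_{11/2,\vec k'} .\qedhere
\]
\end{proof}

Only the ratios $\gamma_t/\alpha_t$ matter here. Given $\varepsilon>0$, we can
therefore scale utilities down until every strategy profile of the finite game is
an $\varepsilon$-Nash equilibrium. So the welfare inequality is false if one
assumes only that $n$ is large and that $\vec k$ and $\vec k'$ are nontrivial
$\varepsilon$-Nash equilibria. Nor can one value of $\delta^*$ serve for all
games. Two statements do hold with no condition on the discount factors.

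\begin{proposition}\label{pro:always}
Let $m'>m$, let $\vec k$ and $\vec k'$ be the greatest equilibria of $G_m$ and
$G_{m'}$, and suppose that $\vec k'$ is nontrivial. Then
$\zeta_{m',\vec k'}<\zeta_{m,\vec k}+\sum_tf_t\eta_t$. If there is only one type,
then $\zeta_{m',\vec k'}<\zeta_{m,\vec k}$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:patient} and
$\lambda(m')\ge\lambda(m)$. For the second, let $d$ and $d'$ be the two
distributions of wealth, and suppose that $d'(0)\ge d(0)$. By (\ref{eq:d}),
$d'(j)\ge d(j)$ for $j\le k'$, while $d'(j)=0$ for $j>k'$. Hence
$m'-m=\sum_j(j-k')\bigl(d'(j)-d(j)\bigr)\le0$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

The theorem of KFH has two parts with different causes. Thresholds fall, and the
system eventually crashes, because the recurrence (\ref{eq:y}) has nonnegative
coefficients and unbounded solutions. Welfare rises because a patient agent runs
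out of money hardly more often than his opportunities to earn force him to.

Several ingredients come from earlier work. The model, the parameter $\lambda$,
and the monotonicity of best replies are due to Kash, Friedman, and Halpern
\cite{fhk06,kfh07,kfh12,kfh15}, and the detailed-balance identity
(\ref{eq:ratio}) is implicit in \cite{kfh12}. The monotone iteration in
Theorem~\ref{thm:main}(a) is their argument, and goes back to Topkis
\cite{topkis}. They also show that an equilibrium is nontrivial by making agents
patient enough to support a given vector of thresholds. Locating an extremal
equilibrium as the first crossing of a function whose jumps all go one way is an
idea of Milgrom and Roberts \cite{mr94}, related to results of Tarski
\cite{tarski}. For random-matching models with one type, Berentsen studied
endogenous bounds on money holdings \cite{berentsen00} and the stationary
distribution of money \cite{berentsen02}. Xu, van der Schaar, and Zame \cite{xsz}
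test a threshold by comparing the marginal value of a token with the cost of
service, as Lemma~\ref{lem:reply} does, and give efficiency estimates for patient
agents. Our contribution is to derive the whole theorem from (\ref{eq:y}) and the
demand curve, including a valid argument for several types. We know of no earlier
statement of the gap or of Proposition~\ref{pro:example}.

Two questions remain.
\begin{itemize}
\item Condition (\ref{eq:patience}) depends on $m$, so for fixed agents it need
not hold all the way up to $m^*$. Proposition~\ref{pro:always} bounds the rise in
$\zeta$ that a designer risks by adding money until just before the crash. Is the
order $\max_t\sqrt{1-\delta_t}$ of that bound best possible?
\item The proof of the theorem on hoarders in \cite{kfh12} also passes from
$\lambda$ to $\zeta$ while the thresholds change. Under what conditions does that
theorem hold with several types?
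\end{itemize}

\appendix
\section{Agreement with the Original Definitions}\label{sec:appendix}

\paragraph{The distribution of wealth.}
KFH define $d^*$ as the minimizer of relative entropy with respect to weights
proportional to $\omega_t^j$, among distributions $d$ on $\{(t,j):j\le k_t\}$
with type marginals $\vec f$ and mean $m$. For $d^*$ as in (\ref{eq:d}),
$\log(d^*(t,j)/\omega_t^j)$ is $j\log\lambda$ plus a function of $t$, so it has
the same expectation under every such $d$. The objective therefore differs by a
constant from $\sum d\log(d/d^*)$, which is minimized exactly at $d=d^*$.

\paragraph{The best reply.}
KFH take the best reply to be the largest $\kappa$ with
$\alpha\le\gamma E[\theta^J]$, where $J$ is the number of rounds until an agent
who starts with $\kappa$ dollars and uses $s_\kappa$ has none. Let $g(x)$ be this
expectation when he starts with $x\le\kappa$ dollars instead, and put
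$g(\kappa+1)=g(\kappa)$. Conditioning on the first round gives
\[
c\,g(x)=g(x-1)-g(x)+R\bigl(g(x+1)-g(x)\bigr)\qquad(1\le x\le\kappa).
\]
So $j\mapsto g(\kappa-j)$ obeys the recurrence in (\ref{eq:y}), and
$1=g(0)=y_\kappa\,g(\kappa)$. Their condition thus reads
$y_\kappa\le\gamma/\alpha$, and their best reply is $b_t(\lambda)$.

\paragraph{The constant $n^*$.}
If $\lambda=\lambda_{m,\vec k}$ is finite, then
$\sum_tf_t\bigl(k_t-\mu_{k_t}(\lambda\omega_t)\bigr)=\sum_tf_tk_t-m\ge1/h$ by
integrality. For $R>1$ we have $k-\mu_k(R)=\mu_k(1/R)\le1/(R-1)$. Hence
$\lambda\min_t\omega_t\le1+h$. By (\ref{eq:ratio}),
$p_u+p_d=(1+\lambda\omega_t)\rho_t/(hn)$, which is at most $1$ once $n$ exceeds a
constant that depends only on $h$, the $\omega_t$, and the $\rho_t$.

\begin{thebibliography}{99}

\bibitem{berentsen00}
A.~Berentsen. Money inventories in search equilibrium.
\emph{Journal of Money, Credit and Banking} 32(2):168--178, 2000.

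\bibitem{berentsen02}
A.~Berentsen. On the distribution of money holdings in a random-matching model.
\emph{International Economic Review} 43(3):945--954, 2002.

\bibitem{fhk06}
E.~J. Friedman, J.~Y. Halpern, and I.~A. Kash. Efficiency and Nash equilibria in
a scrip system for P2P networks. In \emph{Proc.\ 7th ACM Conference on Electronic
Commerce}, 2006. arXiv:0705.4094.

\bibitem{kfh07}
I.~A. Kash, E.~J. Friedman, and J.~Y. Halpern. Optimizing scrip systems:
efficiency, crashes, hoarders, and altruists. In \emph{Proc.\ 8th ACM Conference
on Electronic Commerce}, 2007. arXiv:0705.4110.

\bibitem{kfh12}
I.~A. Kash, E.~J. Friedman, and J.~Y. Halpern. Optimizing scrip systems: crashes,
altruists, hoarders, sybils and collusion. \emph{Distributed Computing}
25:335--357, 2012. arXiv:1204.3494.

\bibitem{kfh15}
I.~A. Kash, E.~J. Friedman, and J.~Y. Halpern. An equilibrium analysis of scrip
systems. \emph{ACM Transactions on Economics and Computation} 3(3), 2015.
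arXiv:1204.2942.

\bibitem{mr94}
P.~Milgrom and J.~Roberts. Comparing equilibria.
\emph{American Economic Review} 84(3):441--459, 1994.

\bibitem{puterman}
M.~L. Puterman. \emph{Markov Decision Processes: Discrete Stochastic Dynamic
Programming}. Wiley, 1994.

\bibitem{sweeney}
J.~Sweeney and R.~J. Sweeney. Monetary theory and the great Capitol Hill Baby
Sitting Co-op crisis: comment. \emph{Journal of Money, Credit and Banking}
9(1):86--89, 1977.

\bibitem{tarski}
A.~Tarski. A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5:285--309, 1955.

\bibitem{topkis}
D.~M. Topkis. Equilibrium points in nonzero-sum $n$-person submodular games.
\emph{SIAM Journal on Control and Optimization} 17(6):773--787, 1979.

\bibitem{xsz}
J.~Xu, M.~van der Schaar, and W.~Zame. Designing practicable distributed exchange
for online communities. arXiv:1108.5871, 2011.

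\end{thebibliography}

\end{document}
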